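\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\VVec}{\mathrm{Vec}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\TY}{\mathrm{TY}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Grothendieck rings of multiplicity one in every characteristic]{Classification of Grothendieck rings of multiplicity one up to rank seven in every characteristic}
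\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each of the $115$ fusion rings of multiplicity one and rank at most seven, we determine the characteristics in which it is the Grothendieck ring of a fusion category. No pivotal structure is assumed, and the global dimension may vanish. Exactly $55$ of these rings have no categorification over any field. Each of the other $60$ is categorifiable outside an explicit set of at most two primes. This extends the complex classification of Liu, Palcoux and Ren, and settles the nine cases which they left open in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p\ge 0$. A fusion ring has \emph{multiplicity one} if its structure constants are $0$ or $1$. It is \emph{categorifiable over $\kk$} if it is the Grothendieck ring of a fusion category over $\kk$. This is a system of polynomial conditions on the F-symbols, so it depends only on $p$.

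Liu, Palcoux and Ren \cite{LPR} listed the $72$ fusion rings of multiplicity one and rank at most six, and proved that exactly $47$ are categorifiable over $\mathbb{C}$. They excluded $16$ of the other $25$ over every field, and asked which of the remaining nine are categorifiable in positive characteristic \cite[\S5.2]{LPR}. Vercleyen and Slingerland \cite{VS} found that there are $43$ such rings of rank seven. Vercleyen's computer census of complex pivotal categories covers this rank \cite{Ver24}; its completeness is discussed in \cite{Ver25}. In positive characteristic there are results on near-group categories \cite{TY,Sie}, reduction modulo primes \cite{EG}, rank two \cite{Gel} and Haagerup--Izumi categories \cite{GSY}. The main difficulty there is that the lifting theorem of \cite{ENO05} does not apply in global dimension zero, so the arithmetic criteria used over $\mathbb{C}$ are not available.

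We use two criteria valid in every rank and characteristic. One concerns stabilizers of simple objects (\S\ref{sub:stab}), and the other squared $6j$-symbols (\S\ref{sub:tet}). They lead to the following classification, proved in \S\ref{sub:proof}.

\begin{theorem}\label{thm:main}
A fusion ring of multiplicity one and rank at most seven is categorifiable over $\kk$ if and only if it is one of the following $60$ rings and $p$ is not one of its excluded primes.
$$\begin{array}{l|c|c}
\text{fusion rules} & \# & \text{excluded primes}\\ \hline
\VVec(G),\ G=C_n\ (n\le 7),\ C_2^2,\ S_3 & 9 & \text{none}\\
\PSU(2)_n\ (n=3,5,9,11),\ \text{Haagerup } H_6 & 5 & \text{none}\\
\VVec(C_2)\otimes\PSU(2)_n,\ \PSU(2)_3\otimes \PSU(2)_n\ (n=3,5),\ \VVec(C_3)\otimes\PSU(2)_3 & 5 & \text{none}\\
\TY(A),\ A=C_n\ (2\le n\le 6),\ C_2^2 & 6 & \text{divisors of } |A|\\
\Rep(G),\ G=D_n\ (n=3,5,6,7,9,11),\ C_3\rtimes C_4,\ C_3\rtimes S_3 & 8 & 2\\
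\text{four rings of type } [1,1,1,1,\sqrt2,\sqrt2],\ \text{four of type } [1,1,1,1,2,2,2] & 8 & 2\\
\PSU(2)_3\otimes\TY(C_2),\ \PSU(2)_3\otimes\Rep(S_3) & 2 & 2\\
\PSU(2)_n\ (n=6,8,12),\ \PSU(2)_6^t,\ \SU(2)_6,\ \SU(2)_6^t & 6 & 2\\
\SO(N)_2,\ \SO(N)_2^t\ (N=3,5,7) & 6 & 2,\ N\\
\Rep(S_4),\ \Rep(S_4)^t,\ \PSU(2)_{10} & 3 & 2,\ 3\\
\PSU(2)_7 & 1 & 3\\
\PSU(2)_{13} & 1 & 3,\ 5
\end{array}$$
\end{theorem}

The names follow \cite{LPR}. In particular $D_n$ has order $2n$, and the type lists the Frobenius--Perron dimensions of the basis. The superscript $t$ marks a non-self-dual variant. The rings $\PSU(2)_6^t$ and $\Rep(S_4)^t$ are No.~9 at rank $4$ and No.~11 at rank $5$ in \cite[\S3]{LPR}. The rings $\SO(N)_2^t$ and $\SU(2)_6^t$ are obtained from the $C_2$-graded rings $\SO(N)_2$ and $\SU(2)_6$ by multiplying each product of two odd elements by the nontrivial invertible element.

We take the enumeration of the fusion rings from \cite{LPR,VS}. We do not use the census \cite{Ver24}, and our own computations can be checked by hand. The obstructions are proved in \S\ref{sec:list}, the categorifications are given in \S\ref{sec:cat}, and \S\ref{sec:obs} contains observations and a question.

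\section{Categorification criteria in arbitrary characteristic}\label{sec:crit}

In this section $\mC$ is a fusion category of multiplicity one over $\kk$. We often write $XY$ for $X\otimes Y$.

\subsection{Known criteria}\label{sub:known}
We use the following results.
\begin{itemize}
\item \emph{Lagrange} \cite[Theorem 7.17.6]{EGNO}. For a fusion subcategory $\mathcal D\subset\mC$, the ratio $\FPdim(\mC)/\FPdim(\mathcal D)$ is an algebraic integer.
\item \emph{Lifting} \cite[Theorem 9.3]{ENO05}. If $p>0$ and the global dimension $\dim(\mC)\in\kk$ is nonzero, then $\mC$ lifts to the Witt vectors of $\kk$. So a categorification of a ring which is not a complex Grothendieck ring has $p>0$ and $\dim(\mC)=0$.
\item \emph{Arithmetic.} In a complex Grothendieck ring, Frobenius--Perron dimensions are cyclotomic \cite[Corollary 8.54]{ENO05}, and the dimension of the ring is a d-number \cite{Ost}. If its minimal polynomial is $x^2+ax+b$, the latter means that $b$ divides $a^2$.
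\end{itemize}

\subsection{Stabilizer criterion}\label{sub:stab}
For Tambara--Yamagami categories, the first assertion below goes back to \cite{TY}.

\begin{theorem}\label{thm:stab}
Let $X$ be simple, and let $H$ be the group of invertible objects $h$ with $hX\cong X$. Then $H$ is abelian and $|H|\ne0$ in $\kk$. Moreover $X^*X\cong\bigoplus_{\chi\in\widehat H}Q_\chi$, where:
\begin{itemize}
\item[(a)] $\FPdim(Q_\chi)=\FPdim(X)^2/|H|$ for every $\chi$;
\item[(b)] $Q_1$ is a self-dual algebra, simple as a module over itself, and its number of simple summands equals the number of $H$-orbits of simple summands of $XX^*$;
\item[(c)] $g^{-1}Q_1g\cong Q_1$ for every invertible summand $g$ of $X^*X$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose isomorphisms $u_h:hX\to X$. They induce automorphisms $U_h$ of $X^*X\cong (hX)^*(hX)$. Since $U_h$ is unchanged when $u_h$ is rescaled, the $U_h$ form a representation of $H$. Identify $X^{**}$ with $X$. The rotation $\End(X^*X)\cong\End(XX^*)$ sends $U_h$ to a nonzero morphism factoring through $h$, so the $U_h$ are linearly independent. Thus $\kk H$ embeds in $\End(X^*X)$, which is a product of copies of $\kk$. Hence $\kk H$ is commutative and reduced, which proves the first assertion.

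There is a unique algebra structure on $A=\bigoplus_{h\in H}h$ for which the $u_h$ make $X$ a left $A$-module. It is separable because $|H|\neq0$. So the left $A$-modules form an indecomposable semisimple right $\mC$-module category. Twisting the action by $\chi\in\widehat H$ is a module autoequivalence. The twists $X_\chi$ of $X$ are pairwise non-isomorphic, so $A\otimes X\cong\bigoplus_\chi X_\chi$. Let $Q_\chi$ be the internal Hom from $X$ to $X_\chi$:
$$\Hom(Y,Q_\chi)=\Hom_A(XY,X_\chi).$$
Then $\sum_\chi\dim\Hom(Y,Q_\chi)=\dim\Hom_A(A\otimes X,XY)=\dim\Hom(X,XY)$, which gives the decomposition.

The number $\FPdim(Q_\chi)$ is the $(X,X_\chi)$ entry of the matrix by which $\sum_Y\FPdim(Y)Y$ acts on the simple modules. By the Frobenius--Perron theorem this symmetric matrix has rank one, with $(M,M')$ entry proportional to $\FPdim(M)\FPdim(M')$. All $X_\chi$ have the same underlying object, so (a) follows.

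The algebra $Q_1$ is the internal End of a simple module, so it is self-dual and simple over itself. Its number of simple summands is $\dim\Hom(X^*X,Q_1)=\dim\End_A(XX^*)$. An $A$-endomorphism of $XX^*$ consists of one scalar for each simple summand, constant on $H$-orbits. This proves (b).

Finally, if $g$ occurs in $Q_\chi$, then $Xg\cong X_\chi$ as modules. Taking internal Ends gives (c).
\end{proof}

\subsection{The spherical cover}\label{sub:cover}
For $p\ne2$, let $\tC\to\mC$ be the pivotalization, which is a spherical fusion category even if $\dim(\mC)=0$ \cite[Corollary 7.6, Remark 7.7]{ENO04}. A simple object of $\tC$ is a simple $X\in\mC$ with an isomorphism $a_X:X\to X^{**}$ such that $a_X^{**}a_X$ is the Radford isomorphism. Each $X$ has two such \emph{lifts}. Their dimensions are $\pm d_X\ne0$, and they are exchanged by an invertible object $\sigma$ of dimension $-1$. The category $\tC$ has multiplicity one, and $\dim(\mC)=\sum_X d_X^2$, summed over the simple objects of $\mC$.

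For $p=2$, the isomorphism $a_X$ is unique. On a line $\Hom(Z,XY)$, the failure of $a$ to be monoidal is a scalar of square $1$ (a pivotal symbol, in the language of \cite{Bar}), so it is $1$. Hence $a$ is a pivotal structure, and it is spherical by the same trace identity \cite[\S7]{ENO04}. In this case we put $\tC=\mC$.

A lift is determined by its dimension. So lifts of self-dual objects are self-dual. We lift each invertible object $g$ with dimension $1$; then the group law and relations such as $gX\cong X$ or $gX\cong Xg$ persist in $\tC$. Note that the lift of $XX^*$ does not depend on the lift of $X$.

\begin{lemma}\label{lem:lift}
Let $V,X,Y$ be simple. If $V$ occurs in both $XX^*$ and $YY^*$, then the same lift of $V$ occurs in both.
\end{lemma}
\begin{proof}
The number $\dim\Hom(XX^*,YY^*)=\dim\End(Y^*X)$ counts the simple summands of $Y^*X$. So it is the same in $\tC$ as in $\mC$.
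\end{proof}

\subsection{Tetrahedral criteria}\label{sub:tet}
Here $\mC$ is spherical. We localize the pentagon equation at one object, an idea taken from \cite{LPRV}, and keep only gauge-invariant quantities.

Let $\Delta$ be a tetrahedral graph on the sphere whose oriented edges are labelled by simple objects. If one of its vertex spaces is zero, put $w(\Delta)=0$. Otherwise choose a nonzero vector at each vertex, and put the dual vectors on the mirror image, normalized so that each theta graph equals $1$. Let $w(\Delta)$ be the product of the two evaluations. It is independent of the choices. It is invariant under rotations, and also under reflections if all labels are self-dual. The usual graphical calculus \cite{BW} gives two further properties, where $e,f$ label a pair of opposite edges.
\begin{itemize}
\item[(W1)] We have $d_ed_fw(\Delta)=F_{ef}(F^{-1})_{fe}$, where $F$ is the F-matrix determined by the other four labels. In particular $d_ed_fw(\Delta)=1$ if $F$ has size one.
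\item[(W2)] Let $g$ be invertible and central in the Grothendieck ring. Multiplying by $g$ the three labels around a coherently oriented face does not change $d_ed_fw(\Delta)$.
\end{itemize}
For (W2), insert a $g$-loop in the face. This multiplies both evaluations, three thetas and $d_ed_f$ by $d_g=\pm1$.

We apply (W2) to labellings by a free orbit $GX$ of a central group $G$. If $X$ is self-dual, such a labelling is a $G$-valued $1$-chain, and we call its boundary at a vertex the \emph{charge} of that vertex. If $G=\{1,g\}$ and $X^*=gX$, orient all edges so that their label is $X$, and let the charge be the parity of the number of incoming edges. In both cases, two labellings with the same charges differ by a cycle, which is a sum of faces. So \emph{$d_ed_fw(\Delta)$ depends only on the four charges}.

Now fix a simple object $X$, and put $d=d_X$, $s=1/d$ and $m_e=d_e/d$. Let $a,b,c$ be simple summands of $XX^*$, let $e$ be one of $X^*X$, and let $P_a,P_e$ denote the projections. Let $\mathcal F:\End(XX^*)\to\End(X^*X)$ be the one-click rotation. Define $\xi$ and $\kappa$ by
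$$\mathcal F(P_a)=m_a\sum_e\xi(a,e)P_e,\qquad \kappa(a,b,c)=\sum_e m_e\,\xi(a,e)\xi(b,e)\xi(c,e).$$

\begin{proposition}\label{prop:box}
We have $\xi(1,e)=\xi(a,1)=1$ and $\xi(a^*,e^*)=\xi(a,e)$, and $\xi$ is symmetric if $X$ is self-dual. Moreover
\begin{gather}
\sum_e m_e\,\xi(a,e)\xi(b,e)=\delta_{a,b^*}/m_a,\label{eq:orth}\\
\xi(a,e)\xi(b,e)=\sum_c m_c\,\kappa(a,b,c)\,\xi(c^*,e),\qquad \sum_c m_c\,\kappa(a,b,c)=1,\label{eq:prod}\\
\kappa(a,b,c)=d^2w(\Delta_{abc}),\qquad \xi(a,e)\xi(a^*,e)=d^2w(\Delta_{a|e}).\label{eq:w}
\end{gather}
Here $\Delta_{abc}$ has labels $a,b,c$ at one vertex, $\Delta_{a|e}$ has labels $a,e$ on two opposite edges, and all their other edges are labelled $X$. In particular $\kappa(a,b,c)=0$ if $\Hom(1,abc)=0$. If $X$ is self-dual and occurs in $X^2$, then $\kappa(X,X,a)=\xi(X,a)^2$.
\end{proposition}

\begin{proof}
The rotation exchanges the identity and $dP_1$. Rotating twice sends $P_a$ to $P_{a^*}$, and a rotation can be moved from one factor to the other under the trace. This gives the first sentence, and also $\tr(\mathcal F(P_a)\mathcal F(P_b))=\tr(P_aP_{b^*})$, which is \eqref{eq:orth}. So the functions $\xi(a,\cdot)$ form a basis. Expanding a product in this basis, and then evaluating at $e=1$, gives \eqref{eq:prod}.

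The trace of $\mathcal F(P_a)\mathcal F(P_b)\mathcal F(P_c)$ is $d_ad_bd_c$ times a triangular prism whose two triangles are labelled $X$. Cutting its three edges $a,b,c$ gives the first formula in \eqref{eq:w}. The second is (W1) for the change of basis between $(P_e)$ and $(\mathcal F(P_a))$. For the last assertion, note that $\Delta_{XXa}=\Delta_{X|a}$.
\end{proof}

The next lemma is a characteristic-free form of a computation familiar from trivalent categories \cite{MPS}.

\begin{lemma}\label{lem:so3}
Let $X$ be self-dual and occur in $X^2$, with $d^2-d-1\neq0$. Suppose that $\xi(X,e)=u$ for all $e\neq 1,X$. Then $d\ne1$, $u=1/(1-d)$ and $\xi(X,X)=1+u$.
\end{lemma}
\begin{proof}
Put $t=\xi(X,X)$, $\lambda=t-u$ and $r=d-1-s\ne0$. By Proposition \ref{prop:box},
$$s+t+ru=0,\qquad s+t^2+ru^2=1,\qquad s+t^3+ru^3=t^2.$$
The first two equations give $(d-s)u=-s-\lambda$ and $(\lambda-s)u=1-s-\lambda^2$. Eliminating $u$ gives $r(\lambda^2-1)=0$. Hence $\lambda=\pm1$ and $(1-\lambda d)u=1$. If $\lambda=-1$, the third equation becomes $2(d^2-d-1)/(1+d)^2=0$, so $p=2$. Thus $\lambda=1$ in all cases.
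\end{proof}

\begin{lemma}\label{lem:equal}
Suppose that $X$ and all nontrivial simple summands of $X^2$ are self-dual of dimension $d$. For $a,b\neq1$, put $v_{ab}=(\kappa(a,b,c))_{c\ne1}$. Then:
\begin{itemize}
\item[(a)] the coordinates of $v_{ab}$ add up to $1-s\delta_{a,b}$;
\item[(b)] every coordinate of $\sum_{b\neq 1} v_{bb}$ equals $1-s$;
\item[(c)] $v_{aa}\cdot v_{bc}=v_{ab}\cdot v_{ac}$ for distinct $a,b,c$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:prod}. Multiplication by $\xi(a,\cdot)$ has trace $\sum_e\xi(a,e)=1-s$, by \eqref{eq:orth}. In the basis $\xi(b,\cdot)$ its trace is $\sum_{b\ne1}\kappa(a,b,b)$, which proves (b). Both sides of (c) equal $\sum_em_e\xi(a,e)^2\xi(b,e)\xi(c,e)$.
\end{proof}

\begin{lemma}\label{lem:YY}
Suppose that $XX^*=X^*X=1+Y+Y^*$, with $Y\ne Y^*$ and $Y=gX$, where $g$ is invertible, of dimension $1$ and central in the Grothendieck ring. Suppose also that $X^*=X$, or that $X^*=gX$ and $g^2=1$. Put $\pi=\xi(Y,Y)\xi(Y^*,Y)$. Then
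$$2\pi=1-s,\qquad \kappa(Y,Y,Y^*)=\pi=s(1-\pi),\qquad \kappa(Y,Y,Y)=1-\pi.$$
\end{lemma}
\begin{proof}
By \eqref{eq:orth}, $\xi(Y,Y)+\xi(Y^*,Y)=-s$ and $s+2\pi=1$. So $\kappa(Y,Y,Y^*)=s-s\pi$ by definition. Up to rotation, $\Delta_{YYY^*}$ and $\Delta_{Y|Y}$ have the same charges: $(g,g,g^{-1},g^{-1})$ in the first case and $(0,0,1,1)$ in the second. So $\kappa(Y,Y,Y^*)=\pi$ by \eqref{eq:w}. The last formula follows from \eqref{eq:prod}.
\end{proof}

\section{The fusion rings of multiplicity one up to rank seven}\label{sec:list}

\subsection{Notation}
We write $G$ both for the group of invertible basis elements and for their sum. A $G$-orbit of size two is written $\{X,X'\}$, and $S=G\rho$ is the sum over a free orbit. For $n=2,3$, let $\mathcal R_n$ be the commutative ring with $G=C_n$, basis $G\cup G\rho\cup\{Z\}$, $\rho^*=\rho$, and
\begin{equation}\label{eq:Rn}
\rho\rho^*=1+S+Z,\qquad \rho Z=S+Z,\qquad Z^2=G+S.
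\end{equation}

\subsection{Rank at most 6}\label{sub:six}
We use the numbering of \cite[\S3]{LPR}. The nine open cases are No.~14, 15 at rank $5$ and No.~16--19, 22, 30, 39 at rank $6$.

In No.~16--19 we have $XX^*=1+h+X+X'$, with $H=\{1,h\}$ and $\FPdim(X)=1+\sqrt3$. There are three $H$-orbits, so in Theorem \ref{thm:stab} the object $Q_\chi$ with $\chi\ne1$ is simple. But its $\FPdim$ would be $2+\sqrt3$, which is impossible.

No.~14 has the rules \eqref{eq:Rn} with $G=C_2$ and $\rho^*\ne\rho$. Theorem \ref{thm:stab}, applied to $Z$, gives $Q_1=1+\rho_0$ with $\rho_0\in G\rho$. This is not self-dual, a contradiction.

No.~15 is $\mathcal R_2$. It is treated in \S\ref{sub:rest}, together with No.~22, 30 and 39.

\subsection{Rank 7}\label{sub:seven}
Thirteen rings in Theorem \ref{thm:main} have rank seven. The following table gives thirty more. These $43$ rings are distinguished by $\FPdim$, $G$, duality and commutativity, so by \cite{VS} there are no others.

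When a rule is written with $XX^*$, both $X^*=X$ and $X^*=X'$ occur, and likewise for $Y$. All other displayed generators are self-dual. When $|G|=4$, both groups occur and $h$ generates the stabilizer of $X$. When $G=C_2$, we write $G=\{1,g\}$ and $W=Y+Y'$. The rings are commutative, except when $G=S_3$ and in one case of row 8.
{\small
$$\begin{array}{r|c|c|c|l}
 & \FPdim & \# & G & \text{fusion rules}\\ \hline
1 & 12 & 1 & S_3 & X^2=G\\
2 & 15 & 2 & C_6,\ S_3 & X^2=G+X\\ \hline
3 & 17+\sqrt{17} & 2 & |G|=4 & X^2=1+h+X+Z,\ XZ=X+X',\ Z^2=G\\
4 & 20+4\sqrt5 & 4 & |G|=4 & XX^*=1+h+X+X'+Z,\ XZ=X+X',\ Z^2=G\\
5 & \simeq 27.15 & 4 & |G|=4 & XX^*=1+h+Z,\ XZ=X+X'+Z,\ Z^2=G+X+X'+Z\\
6 & \simeq 29.46 & 2 & |G|=4 & X^2=1+h+X+Z,\ XZ=X+X'+Z,\ Z^2=G+X+X'\\ \hline
7 & \simeq 57.24 & 1 & C_3 & \rho^2=1+(S-\rho)+Z,\ \rho Z=S+Z,\ Z^2=G+S+Z\\
8 & \simeq 71.01 & 2 & C_3 & \text{the rules \eqref{eq:Rn} with } \rho^*=\rho \text{ and } g\rho=\rho g^{\pm1}\\ \hline
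9 & 29+\sqrt{29} & 1 & C_2 & \Rep(D_7)=\langle Z_1,Z_2,Z_3\rangle,\ Z_iX=X+X',\ X^2=1+\sum Z_i+X\\
10 & 32+8\sqrt2 & 2 & C_2 & \text{as in row 9, but } XX^*=1+\sum Z_i+X+X'\\
11 & 20+12\sqrt2 & 1 & C_2 & Y^2=1+W,\ X^2=1+X+Y,\ XY=X+Z,\\
&&&& XZ=W+Z,\ YZ=X+X'+Z,\ Z^2=G+X+X'+W\\
12 & 42 & 1 & C_2 & \text{the ring of type } [1,1,2,3,3,3,3] \text{ in \cite[\S5.5]{LPR}}\\
13 & \simeq 52.93 & 2 & C_2 & X^2=1+X+X'+W+Z,\ XY=X+X'+Y,\ YY^*=1+X+Z,\\
&&&& XZ=X+X',\ YZ=W,\ Z^2=G+Z\\
14 & \simeq 81.67 & 2 & C_2 & X^2=1+X+X'+W+Z,\ XY=X+X'+Y+Z,\ YY^*=1+X+W,\\
&&&& XZ=X+X'+W,\ YZ=X+X'+Z,\ Z^2=G+W+Z\\
15 & \simeq 87.09 & 2 & C_2 & Z_1^2=G+Z_1+Z_2,\ Z_2^2=G+Z_1+W,\ Z_3^2=G+Z_2+Z_3+W,\\
&&&& Z_1Z_2=\sum Z_i,\ Z_1Z_3=Z_2+W,\ Z_2Z_3=Z_1+Z_3+W,\\
&&&& Z_jY=W+\sum_{i\ge4-j}Z_i,\ YY^*=1+W+\sum Z_i\\ \hline
16 & 60+26\sqrt5 & 1 & 1 & \text{the rules \eqref{eq:118} below, with all signs equal to } 1
\end{array}$$}

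Let $x,y,z,z_i$ be the Frobenius--Perron dimensions of $X,Y,Z,Z_i$. Theorem \ref{thm:stab} excludes the following rows over every field.
\begin{itemize}
\item Rows 1, 2. The group $S_3$ is not abelian. For $C_6$, the object $Q_1$ would have two summands and $\FPdim$ $3/2$.
\item Rows 3, 4, using $X$. By (b), the object $Q_\chi$ with $\chi\ne1$ is simple. But $x>z=2$, so its dimension $x^2/2$ exceeds that of every simple object.
\item Rows 5, 6, using $Z$. Some summand of $Z^2$ has dimension greater than $z^2/4$. Indeed $z\simeq3.49$ in row 5, while $x\simeq2.81$ and $z\simeq3.10$ in row 6.
\item Row 7, using $Z$. Here $\FPdim(\rho)\simeq3.49$ and $z\simeq4.20$. No three summands of $Z^2$ have total dimension $z^2/3\simeq5.89$.
\item Row 8, noncommutative case, using $Z$. We get $Q_1=1+\rho_0$ with $\rho_0\in G\rho$, which contradicts (c).
\item Row 14, using $Z$. Some $Q_\chi$ contains two of $Y,Y',Z$. But $y=z=(3+\sqrt{17})/2<4$, so $2z>z^2/2$.
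\item Row 15, using $Z_1$. The object $Q_\chi$ with $\chi\ne1$ is a simple summand of $Z_1^2$. But $z_1\simeq2.95$, $z_2\simeq3.77$ and $z_1^2/2\simeq4.36$.
\end{itemize}
The Lagrange criterion excludes rows 9, 10 (with the subring $\Rep(D_7)$), row 11 (with $\langle Y\rangle$) and row 13 (with $\langle Z\rangle$). The ratios are $(29+\sqrt{29})/14$, $(16+4\sqrt2)/7$, $(4+\sqrt2)/2$ and $y^2+2y/3$, where $y^3-2y^2-4y+6=0$. None is an algebraic integer. Row 12 fails the zero spectrum criterion over every field \cite[\S5.5]{LPR}. This leaves $\mathcal R_3$ and row 16.

\subsection{The six remaining rings}\label{sub:rest}
In each proof we assume that a categorification $\mC$ exists, and we work in $\tC$.

\begin{proposition}\label{prop:Rn}
The rings $\mathcal R_2$ and $\mathcal R_3$ are not categorifiable over $\kk$.
\end{proposition}
\begin{proof}
Theorem \ref{thm:stab}, applied to a lift of $Z$, shows that $n\ne0$ in $\kk$. It also gives an algebra $Q_1=1+\rho$, where $\rho$ now denotes the lift occurring in $Z^2$. (For $n=2$ we may have to exchange the names of $\rho$ and $\rho'$.) Let $\mu_0:\rho^2\to1$ and $\mu_1:\rho^2\to\rho$ be the components of its multiplication. Associativity gives
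$$\mu_1(\mu_1\otimes1)+\mu_0\otimes1=\mu_1(1\otimes\mu_1)+1\otimes\mu_0.$$
We have $\mu_0\ne0$, since otherwise $\rho$ would be a submodule of $Q_1$. Then $\mu_1\ne0$, since $\rho$ is not invertible. After one leg is bent, the four terms become nonzero multiples of $P_\rho$, $\mathcal F(P_\rho)$, $P_1$ and the identity of $\rho^2$. So, taking $X=\rho$, the value $\xi(\rho,e)$ is a constant $u$ for $e\ne1,\rho$.

Let $Z$ be the lift occurring in $\rho^2$, and now put $z=d_Z$. The rules $Z^2=G+S$ and $\rho Z=S+Z$ hold in $\tC$, by Frobenius reciprocity and $G$-invariance. Hence $z^2=n(1+d)$ and $z(d-1)=nd$, so
$$d^3-(n+1)d^2-d+1=0,\qquad d^2=1+nd+z,\qquad \dim(\mC)=n(d^2+d+2).$$
The same cubic is the minimal polynomial of $\FPdim(\rho)$. Its discriminant, $148$ or $321$, is not a square, so $\FPdim(\rho)$ is not cyclotomic. By \S\ref{sub:known}, $d^2+d+2=0$. The cubic then reduces to $(n-1)d=-2n-5$. This forces $p=37$ for $n=2$, and $p=107$ for $n=3$. In both cases $d^2-d-1\ne0$, so $u=1/(1-d)$ by Lemma \ref{lem:so3}.

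The summands of $\rho^2$ other than $1,\rho,Z$ have total dimension $(n-1)d$. They form a single orbit under duality, so $\xi(Z,\cdot)$ takes a single value $\beta$ on them. Put $\gamma=\xi(Z,Z)$ and
$$E_j=1+du^j+(n-1)d\beta^j+z\gamma^j.$$
By \eqref{eq:orth}, $E_1=0$ and $E_2=d^2/z$. Since $(n-1)d+z\neq0$, these equations have at most two solutions, and they are as follows.
$$\begin{array}{c|c|c|c|c|c|c}
n&p&d&z&u&(\beta,\gamma)&E_3\\ \hline
2&37&-9&-13&-11&(-11,-16),\ (10,15)&25,\ 27\\
3&107&48&19&-41&(-41,46),\ (-29,-9)&51,\ 1
\end{array}$$
But $E_3=d\,\kappa(Z,Z,Z)=0$, because $Z$ does not occur in $Z^2$.
\end{proof}

\begin{proposition}\label{prop:C3}
The rings No.~22 and No.~30 at rank $6$ are not categorifiable over $\kk$.
\end{proposition}
\begin{proof}
Both are commutative, with $G=\langle g\rangle=C_3$ and basis $G\cup G\rho$. We take $X=\rho$.

In No.~22, $\rho^2=1+g\rho+g^{-1}\rho$, and this holds in $\tC$ for a suitable lift of $\rho$. Put $Y=g\rho$. Then $\kappa(Y,Y,Y)=0$, as $\rho$ does not occur in $\rho^2$. Lemma \ref{lem:YY} gives $\pi=1$ and $\pi=s(1-\pi)=0$, a contradiction.

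In No.~30, $\rho^2=1+\rho+g\rho+g^{-1}\rho$. For a suitable lift, $\rho^2=1+\rho+a\rho+a^{-1}\rho$ in $\tC$, where $a\in\{g,\sigma g\}$ has dimension $\varepsilon=\pm1$. So $d^2=1+(1+2\varepsilon)d$. Write $0,+,-$ for $\rho,a\rho,a^{-1}\rho$, and put $t=\xi(0,0)$ and $u=\xi(0,\pm)$. By \eqref{eq:orth}, $s+t+2\varepsilon u=0$ and $s+t^2+2\varepsilon u^2=1$. Hence
\begin{equation}\label{eq:u}
4\varepsilon su=1-s-s^2-(4+2\varepsilon)u^2.
\end{equation}
We have $\kappa(0,0,+)=u^2$. Comparing charges gives $\kappa(0,+,-)=\varepsilon u^2$. Put $A=\kappa(0,+,+)$, $B=\kappa(+,+,+)$ and $C=\kappa(+,+,-)=\kappa(+,-,-)$. The second formula in \eqref{eq:prod}, for the pairs $(0,+)$, $(+,+)$ and $(+,-)$, reads
$$2u^2+\varepsilon A=1,\qquad A+\varepsilon(B+C)=1,\qquad s+u^2+2C=\varepsilon.$$

Suppose that $a=g$. Comparing charges gives $A=B$, so $9u^2=3-s$, and $p\ne3$. This ring is not a complex Grothendieck ring \cite{LPR}, so $\dim(\mC)=3(1+d^2)=0$. Hence $p=13$, $s=5$ and $u^2=7$.

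Suppose that $a=\sigma g$, so $p\neq2$. Neither $a^{-2}\rho$ nor $a^{-3}\rho$ occurs in $\rho^2$, so $A=B=0$. Hence $u^2=1/2$, $C=-1$ and $s=1/2$. Now $d^2=1-d$ gives $p=5$ and $u^2=3$.

In both cases $u\in\mathbb F_p$ by \eqref{eq:u}, while $u^2$ is not a square in $\mathbb F_p$.
\end{proof}

\begin{proposition}\label{prop:39}
The ring No.~39 at rank $6$ is not categorifiable over $\kk$.
\end{proposition}
\begin{proof}
The basis is $1,X_1,\dots,X_4,Y$, with $X_i^2=1+\sum_{j\ne i}X_j$ and $X_iX_j=X_i+X_j+Y$ for $i\ne j$. By Lemma \ref{lem:lift}, we can choose lifts for which the first rule holds in $\tC$. If $d_i$ are their dimensions, then $d_i^2+d_i$ does not depend on $i$.

Consider the tetrahedron made of a path of three edges labelled $X_i$ and a path of three edges labelled $X_j$. The only common summand of $X_i^2$ and $X_iX_j$ is $X_j$, so $w=d_j^{-2}$ by (W1). By symmetry $w=d_i^{-2}$. Hence all the $d_i$ are equal.

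Apply Lemma \ref{lem:equal} to $X=X_1$. We have $\kappa(a,a,a)=0$ and $\kappa(X_2,X_3,X_4)=0$. For distinct $a,b\in\{X_2,X_3,X_4\}$, put $k_{ab}=\kappa(a,a,b)$. Then
$$k_{ab}+k_{ba}=1,\qquad \sum_{b\ne a}k_{ab}=1-s,\qquad \sum_{b\ne a}k_{ba}=1-s.$$
Adding the last two equations gives $2s=0$. Summing the second over $a$ gives $3s=0$. So $s=0$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:118}
The ring in row 16 is not categorifiable over $\kk$.
\end{proposition}
\begin{proof}
The basis consists of $1$, $Y$ and $X_i$ for $i\in\mathbb Z/5$, all self-dual. Choose the lifts occurring in $Y^2$, and put $\sigma=-1$ in the Grothendieck ring of $\tC$. By Lemma \ref{lem:lift}, the rules become
\begin{equation}\label{eq:118}
\begin{gathered}
X_i^2=1+\sum_{j\ne i+1}X_j,\qquad Y^2=1+Y+\sum_jX_j,\qquad X_iY=Y+\sum_{j\ne i}e_{ij}X_j,\\
X_iX_{i+1}=t_iX_{i-1}+X_{i+1}+t_{i+1}X_{i+2}+e_{i,i+1}Y,\\
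X_iX_{i+2}=X_i+t_{i+1}X_{i+1}+X_{i+2}+e_{i,i+2}Y,
\end{gathered}
\end{equation}
with signs $t_i$ and $e_{ij}=e_{ji}$.

We first show that all signs are $1$. For the form making the basis orthonormal, we have $\langle a^2,bc\rangle=\langle ab,ac\rangle$ in $\mathbb Z$. Take for $(a,b,c)$ the triples $(X_1,X_0,X_2)$, $(X_2,X_0,X_1)$ and $(X_4,X_0,X_1)$. This gives
$$e_{01}e_{12}=1,\qquad e_{02}e_{12}=t_0,\qquad 1+t_1=t_0+e_{40}e_{41},$$
and likewise with all indices shifted. So $e_{i,i+1}=\alpha$ is constant, $e_{i,i+2}=\alpha t_i$, and $1+t_{i+1}=t_i+t_{i-1}$. The last relation implies $t_{i+1}=t_it_{i-1}$, so $(t_i)$ has period $3$ as well as $5$. Hence all $t_i=1$. The triple $(Y,X_0,X_1)$ now gives $3+\alpha=4$.

The dimensions therefore define a character of the ring with values in $\kk$, and such a character is a reduction of a complex one. Two of the seven complex characters are constant on the $X_i$. The other five send $Y$ to $-1$ and $X_i$ to $-\zeta^{2^i}-\zeta^{-2^i}$, with $\zeta$ of order $11$; they give $\dim(\mC)=11$. Now $60+26\sqrt5$ is a root of $x^2-120x+220$, so it is not a d-number, and $\dim(\mC)=0$ by \S\ref{sub:known}. So a character of the second kind can occur only if $p=11$, where $\zeta$ reduces to $1$. In all cases the $X_i$ have equal dimensions.

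Apply Lemma \ref{lem:equal} to $X=X_0$, with coordinates indexed by $0,2,3,4$. The fusion rules force $\kappa$ to vanish on the triples $023$, $024$, $044$, $223$ and $334$. By part (a), there are $A,B,C,E,K\in\kk$ such that
\begin{align*}
v_{02}&=(A,\,1-A,\,0,\,0), & v_{00}&=(1-s-A-B-K,\,A,\,K,\,B),\\
v_{03}&=(K,\,0,\,B-K,\,1-B), & v_{22}&=(1-A,\,A-s-E,\,0,\,E),\\
v_{04}&=(B,\,0,\,1-B,\,0), & v_{33}&=(B-K,\,C,\,1-s-B+K-C,\,0),\\
v_{23}&=(0,\,0,\,C,\,1-C), & v_{44}&=(0,\,C-E,\,B+C-1,\,2-s-B-2C+E),\\
v_{24}&=(0,\,E,\,1-C,\,C-E), & v_{34}&=(1-B,\,1-C,\,0,\,B+C-1).
\end{align*}
Part (b) gives $2(A+K)=2(A+C-E)=2K=1$. So $p\ne2$, $K=1/2$, $A=0$ and $C=E+1/2$. We now use part (c) three times. From $v_{22}\cdot v_{04}=v_{02}\cdot v_{24}$ we get $E=B$. From $v_{22}\cdot v_{03}=v_{02}\cdot v_{23}$ we get $B^2-B=1/2$. From $v_{00}\cdot v_{23}=v_{02}\cdot v_{03}$ we get $B^2-B=1/4$. This is a contradiction.
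\end{proof}

\subsection{The excluded primes}
Write $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$.

\begin{proposition}\label{prop:bad}
No ring in Theorem \ref{thm:main} is categorifiable in one of its excluded characteristics.
\end{proposition}
\begin{proof}
Theorem \ref{thm:stab} settles $\TY(A)$. It also settles $p=2$ whenever an invertible element of order two fixes a basis element. The only rings left at $p=2$ are $\PSU(2)_6$, $\PSU(2)_6^t$ and $\PSU(2)_{10}$. For the remaining cases, let $\mC$ be a categorification and work in $\tC$.

\emph{The rings $\SO(N)_2$, $\Rep(S_4)$ and their variants, with $p$ odd.} Let $X$ have $\FPdim$ $\sqrt N$, respectively $3$. Every simple $Z$ of $\FPdim$ $2$ has a lift in $XX^*$. For this lift, $ZX$ is the sum of $X$ and a lift of $X'$. So $d_Z=1\pm1$, and $d_Z=2$ because it is nonzero. For $\SO(N)_2$ and $\SO(N)_2^t$ we get $d_X^2=N$, so $p\ne N$. For $\Rep(S_4)$ and $\Rep(S_4)^t$ with $p=3$, we get $\dim(\mC)=6+2d_X^2\ne0$, so $\mC$ lifts. The lift has global dimension $24$ by \cite[Proposition 8.24]{ENO05}, and this reduces to $0$, a contradiction.

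\emph{The rings $\PSU(2)_{\ell-2}$ with $\ell=2r+1\in\{9,15\}$.} The basis is $X_0=1,\dots,X_{r-1}$, with $X_1X_j=X_{j-1}+X_{j+1}$, where $X_r$ means $X_{r-1}$. Choose the lifts successively, and write $d_{X_1}=q+q^{-1}$. Then $d_{X_j}=[j+1]\ne0$ for $j<r$, and $[r+1]=\pm[r]$. So $[\ell]=[r+1]^2-[r]^2=0$. The least $m>0$ with $[m]=0$ divides $\ell$ and exceeds $r$, so $m=\ell$. But $m$ is either $p$ or the order of $q^2$, which is prime to $p$. Hence $p\nmid\ell$.

\emph{The rings $\PSU(2)_6$ and $\PSU(2)_6^t$, with $p=2$.} Here $d^2=1+2d$, so $d=1$. This contradicts Lemma \ref{lem:so3} for the first ring, and the relation $\pi=s(1-\pi)$ of Lemma \ref{lem:YY} for the second.

\emph{The ring $\PSU(2)_{10}$, with $p=2,3$.} There are self-dual $X,Y$ with $X^2=1+X+Y$ and $XY=X+Y+Y'$. Choose the lifts of $X,Y$ occurring in $X^2$. By Lemma \ref{lem:lift} both rules hold in $\tC$, with $d_{Y'}=\varepsilon d_Y$ and $\varepsilon=\pm1$. So
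$$d_Y=d^2-d-1,\qquad (d-1-\varepsilon)d_Y=d.$$
If $p=2$ or $\varepsilon=1$, these equations force $d=1$, contrary to Lemma \ref{lem:so3}. Otherwise $p=3$, $d=-1$, $d_Y=1$ and $d_{Y'}=-1$. Lemma \ref{lem:so3} and \eqref{eq:orth} give $\xi(X,X)=0$, $\xi(X,Y)=-1$ and $\xi(Y,Y)=1$. So $\kappa(X,Y,Y)=0$. The labelled graph $\Delta_{XYY}$ is its own mirror image, so it evaluates to $0$.

Let $L\in\End(XY)$ be the diagram in which a rung labelled $X$ joins the two strands at nonzero vertices. Then $\tr(L)=0$, as it contains a tadpole. Also $\tr(L^2)\ne0$, as it consists of two nonzero bigons on an $X$-loop. The eigenvalue of $L$ on the summand $X$ is a multiple of $\Delta_{XYY}$, so it is $0$. If $\lambda,\lambda'$ are the eigenvalues on $Y,Y'$, we get $\lambda-\lambda'=0$ and $\lambda^2-\lambda'^2\ne0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}
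Of the $72+43$ rings, $55$ are absent from the table of Theorem \ref{thm:main}. Sixteen of these are excluded over every field in \cite[\S5.2]{LPR}. The other $9+30$ are excluded in \S\S\ref{sub:six}--\ref{sub:rest}. For the $60$ rings in the table, the condition on $p$ is necessary by Proposition \ref{prop:bad}. It is sufficient by the constructions of \S\ref{sec:cat}. \qed

\section{Categorification in the remaining characteristics}\label{sec:cat}

The categories $\VVec(G)$ exist over every field, and products are realized by Deligne products. We treat the other rings by family.

\subsection{Weakly integral rings}
The category $\TY(A)$ exists whenever $|A|\ne0$ in $\kk$ \cite{TY}. Each of the eight groups in the fifth row of Theorem \ref{thm:main} is $B\rtimes\Gamma$, with $B$ abelian of odd order and $\Gamma$ a $2$-group. For $p\ne2$, the equivariantization $\VVec(\Hom(B,\mathbb C^\times))^\Gamma$ is a fusion category over $\kk$ with the rules of $\Rep(B\rtimes\Gamma)$.

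The other weakly integral rings have $\FPdim$ $8$, $12$, $16$, $20$, $24$ or $28$, and their excluded primes are the prime divisors of this number. A complex category of such a dimension is weakly group-theoretical \cite[Theorem 1.6]{ENO11}. So it reduces to a fusion category with the same rules at every prime not dividing its dimension \cite[Proposition 2.9]{EG}. It is therefore enough to have complex categorifications. These are in \cite[Theorem 1.1 and \S4.6]{LPR}, except for the four rings of type $[1,1,1,1,2,2,2]$. The rules of those four are
$$|G|=4,\qquad XX^*=1+h+Z,\qquad XZ=X+X',\qquad Z^2=G.$$

Let $\Gamma=\langle r,\tau\mid r^8=\tau^2=1,\ \tau r\tau=r^j\rangle$ with $j=-1$ or $3$. Let $\omega\in H^3(\Gamma,\mathbb C^\times)=H^4(\Gamma,\mathbb Z)$ be either trivial or the second Chern class of a faithful two-dimensional representation. The latter is trivial on $\langle\tau\rangle$ and $\langle\tau r^4\rangle$, and nontrivial on $\langle r^4\rangle$. Consider the category of $\mathbb C\langle\tau\rangle$-bimodules in $\VVec^\omega(\Gamma)$. The double cosets of $1$ and $r^4$ carry two invertible objects each. Those of $r$, $r^5$ and $r^2$ carry simple objects $X$, $X'$ and $Z$ of dimension $2$. Multiplying double cosets gives the rules above, with $X$ self-dual exactly when $j=-1$.

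For trivial $\omega$ we have $G=C_2^2$. Otherwise, writing $a=\tau^{a_1}r^{4a_2}$, the restriction of $\omega$ to $\langle\tau,r^4\rangle$ is the class of $(-1)^{(a_1+a_2)b_2c_2}$. Then $G$ is the extension of $C_2$ by $C_2$ with cocycle $b_2c_2$ \cite{Nai}, that is, $G=C_4$. So all four rings occur.

\subsection{Quantum $\SU(2)$ rules}
Suppose that $p\nmid\ell$ or $p=\ell$. Then some $q\in\kk^\times$ has $[\ell]=0$ and $[n]\ne0$ for $0<n<\ell$. The Temperley--Lieb category with loop value $[2]$, modulo its $(\ell-1)$-th Jones--Wenzl projection, is a braided fusion category with the rules of $\SU(2)_{\ell-2}$. Its even part realizes $\PSU(2)_{\ell-2}$.

For $\SU(2)_6^t$ and $p\ne2$, we use a form of zesting \cite{zest}. The invertible object $g\neq1$ of $\SU(2)_6$ has self-braiding $-1$. Let $\mathcal B$ be the pointed braided category on $\mathbb Z/4$ with quadratic form $\zeta_8^{x^2}$. Take the subcategory of $\SU(2)_6\boxtimes\mathcal B$ spanned by the objects $X\boxtimes x$ with $X$ and $x$ of equal parity. It contains the commutative separable algebra $1\oplus(g\boxtimes2)$, whose modules realize $\SU(2)_6^t$.

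It remains to treat $\PSU(2)_8$ at $p=5$ and $\PSU(2)_{12}$ at $p=7$.

\begin{proposition}
For every odd prime $p$, the ring $\PSU(2)_{2p-2}$ is categorifiable in characteristic $p$.
\end{proposition}
\begin{proof}
Take the complex category with $q$ of order $4p$. Its simple objects are $X_0,\dots,X_{p-1}$, of dimensions $[2j+1]$. Let $\mathcal O$ be the localization of the ring of algebraic integers at a prime above $p$. Then $q^2$ reduces to $-1$. So $[2j+1]$ is a unit of $\mathcal O$, and so are $[3]-1$ and $[2j]/[2]\equiv\pm j$ for $0<j<p$.

Put $X=X_1$, and normalize the trivalent vertex $X^2\to X$ so that the bigon equals $1$. The $\mathcal O$-span of planar trivalent graphs is a rigid monoidal subcategory $\mathcal T$. The $I=H$ relation of quantum $\SO(3)$ has coefficients $\pm1$ and $\pm([3]-1)^{-1}$ \cite{MPS}, so closed graphs evaluate in $\mathcal O$.

We show by induction that the projection $f_j$ of $X^{\otimes j}$ onto $X_j$ lies in $\mathcal T$. Let $1\le j\le p-2$, so that $X_jX=X_{j-1}+X_j+X_{j+1}$. A cap and a cup give maps in $\mathcal T$ between $X_jX$ and $X_{j-1}$, whose composite on $X_{j-1}$ is $[2j+1]/[2j-1]$. A trivalent vertex on the last strand gives maps between $X_jX$ and $X_j$. By the theta formula \cite{KL}, their composite on $X_j$ is $\pm[2j+2][2]/([2j][4])$. Both scalars are units. So both summands split off in $\mathcal T$, and $f_{j+1}\in\mathcal T$. In the same way $X_{p-1}X\cong X_{p-2}$ in $\mathcal T$.

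Taking traces shows that $\End_{\mathcal T}(X_j)=\mathcal O$. So the direct sums of the $X_j$ form an $\mathcal O$-linear model with the same fusion rules. We reduce it modulo the maximal ideal.
\end{proof}

\subsection{The Haagerup ring}
Let $d=(3+\sqrt{13})/2$. Izumi's solution of the Haagerup--Izumi equations for $C_3$ \cite[\S7]{Izu} is
$$\frac1{d-1}\begin{pmatrix}d-2&-1&-1\\-1&-1&t\\-1&\bar t&-1\end{pmatrix},\qquad t^2-t+d=0.$$
The number $d$ is a unit, and $d-1$ and its Galois conjugate add up to $1$. So above every $p$ there is a prime not dividing $d-1$, and there the matrix reduces to a solution over $\overline{\mathbb F}_p$. By the reconstruction theorem of \cite[\S2.2]{GSY}, a solution over any algebraically closed field gives a fusion category with the rules $H_6$.

\subsection{The ring $\PSU(2)_6^t$}

\begin{proposition}
The ring $\PSU(2)_6^t$ is categorifiable whenever $p\ne2$.
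\end{proposition}
\begin{proof}
Take the unitary categorification of \cite{LMP}. Its simple objects are $1$, $g$, $X$ and $X^*=gX$, and $d=1+\sqrt2$. Let $\Omega$ be the ring of complex numbers integral over $\mathbb Z[1/2]$. We find bases in which all entries of the F-matrices and of their inverses are units of $\Omega$. These can then be reduced at a prime above any odd $p$.

Fix isomorphisms $\mu:gg\to1$, $\gamma:gX\to X^*$ and $\beta:gX\to Xg$. We use $\beta$ to let $g$-strands cross $X$-strands, and scale it so that $\mu$ slides across an $X$-strand. Fix $v\in\Hom(1,X^3)$ and $v^*\in\Hom(1,(X^*)^3)$ whose theta graph equals $1$. Consider the following operations: reconnecting two $g$-strands; sliding a $g$-strand across $\gamma$, $v$ or $v^*$; rotating $v$ or $v^*$; and exchanging the two $X$-legs of $\gamma$ by a rotation and a crossing. Each has finite order on a one-dimensional space, so it multiplies a diagram by a root of unity. In this way we can cancel pairs $\gamma,\gamma^{-1}$ along an edge. Thus, up to a root of unity, a closed diagram built from these morphisms depends only on its planar graph of $X$-strands and on which vertices are $v$ and which are $v^*$.

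Every nonzero vertex space is spanned by such a diagram with at most one $v$ or $v^*$. We use these diagrams as bases. The $g$-strands have an even number of ends, so a closed diagram has an even number of vertices $v$. Therefore each theta graph, and each tetrahedron with an invertible label, is a root of unity times a power of $d$. Every other tetrahedron is a root of unity times one of three numbers $T_0,T_2,T_4$, indexed by the number of vertices $v$.

By \eqref{eq:w} and Lemma \ref{lem:YY}, up to roots of unity,
$$d^2T_2^2=\tfrac12(1-s)=\frac1{\sqrt2\,d},\qquad d^2T_0T_4=\tfrac12(1+s)=\frac1{\sqrt2}.$$
Replacing $(v,v^*)$ by $(\lambda v,\lambda^{-1}v^*)$, we can arrange that $T_0=T_4$. Then all three numbers are units of $\Omega$. Each entry of an F-matrix or of its inverse is a tetrahedron multiplied by a dimension and divided by thetas, so it is a unit too.
\end{proof}

\section{Observations and questions}\label{sec:obs}

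\subsection{Excluded primes and dimensions}
By Theorem \ref{thm:main}, exactly $19$ of the rings are categorifiable in every characteristic. The excluded primes cannot be read from the dimensions of the simple objects alone. For example, all simple objects of $\PSU(2)_6$ have unit dimension, yet this ring has no categorification in characteristic $2$.

\subsection{Higher rank}
The question of \cite[\S5.2]{LPR} about the nine rings has the following answer.

\begin{corollary}\label{cor:complex}
A fusion ring of multiplicity one and rank at most seven which is categorifiable over some algebraically closed field is categorifiable over $\mathbb C$. In particular, none of the nine rings of \S\ref{sub:six} is categorifiable in positive characteristic.
\end{corollary}

The criteria of \S\ref{sec:crit} hold in every rank, but our proof of this corollary goes through the list of rings. We do not know whether the bound on the rank is needed.

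\begin{question}
Does Corollary \ref{cor:complex} hold for fusion rings of multiplicity one and arbitrary rank?
\end{question}

\end{document}
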